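\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kp}{\mathbb{K}}
\newcommand{\qp}{\mathbb{Q}}
\newcommand{\rp}{\mathbb{R}}
\newcommand{\cp}{\mathbb{C}}
\newcommand{\zp}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ok}{\mathfrak{o}}
\newcommand{\pk}{\mathfrak{p}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\title[Bivariate factorization over number fields]{A softly linear reduction
of convex-dense bivariate factorization to univariate factorization over
number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic algorithm that factors a bivariate polynomial over a
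fixed number field with $\Ot(V)$ operations, where $V$ is the area of its
Newton polygon. If the exterior facet polynomials are squarefree and given in
factored form, it calls for one further univariate factorization, of degree at
most $2\sqrt V$. With two more calls, no hypothesis is needed. The linear
algebra of the recombination step is replaced by an argument of Runge type. A
variant, based on an explicit Hilbert irreducibility theorem, uses a single
univariate factorization.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the number of operations needed to factor a bivariate polynomial $f$
over a number field $\kp$ when univariate factorization is a black box. Let $V$
be the area of the Newton polygon $N_f$, assumed positive, and let $\omega$ be
the exponent of matrix multiplication. Weimann \cite{W10} proved that
$\Oc(V^\omega)$ operations suffice once the exterior facet polynomials are
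factored. Later algorithms reach the exponent $(\omega+1)/2$, or $3/2$ with
randomization \cite{L10,BL,W25}. All of them solve a linear system to decide
which local factors of $f$ belong together. We show that this can be read off
from the factorization of one fiber $f(N,y)$, with $N$ a large integer, and
this brings the exponent down to $1$.

\medskip\noindent
{\bf Main results.} The field $\kp$ is fixed, and $\ok$ is its ring of
integers. The input $f\in\kp[t_1,t_2]$ is the list of its coefficients at the
lattice points of $N_f$, each given by the numerators and denominators of its
coordinates in a basis of $\ok$. An \emph{operation} is an arithmetic operation
or a zero test in $\kp$, or the comparison of the trace of an element of $\kp$
with a rational number. As in the papers just cited, operations have unit cost,
and $\Ot$ hides logarithmic factors. Computations on exponents are not counted.

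Following \cite{W10}, we call an edge of $N_f$ an exterior facet if its inward
normal has a negative coordinate. The hypotheses of \cite[Theorem 1]{W10} are:
\begin{itemize}
\item[$(H_1)$] $N_f$ contains the points $(0,0)$, $(1,0)$ and $(0,1)$;
\item[$(H_2)$] no exterior facet polynomial has a multiple root.
\end{itemize}
Let $n$ be the lattice width of $N_f$. It satisfies $n\le2\sqrt V$.

\begin{theo}\label{main}
There is a deterministic algorithm that computes the irreducible factorization
of $f$ over $\kp$ with $\Ot(V)$ operations and the following univariate
factorizations over $\kp$.
\begin{itemize}
\item[(a)] If $(H_1)$ and $(H_2)$ hold and the exterior facet polynomials are
given in factored form: one factorization, in degree $n$.
\item[(b)] With no hypothesis: two factorizations in degree at most $n$, and
the factorization of one divisor of a facet polynomial.
\end{itemize}
These univariate polynomials have bit size polynomial in that of the input.
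\end{theo}

The input has more than $V$ coefficients, so the bound is linear in their
number up to logarithmic factors. For a dense polynomial of degree $d$ it is
$\Ot(d^2)$, against $\Oc(d^{2\omega})$ in \cite{W10} and $\Oc(d^{\omega+1})$ in
\cite{L10,W25}. Compared with \cite{W10}, the price is the extra factorization
in (a), whose input has larger coefficients than $f$. We do not claim a gain in
bit complexity; see Section~\ref{comp}.

The recombination works as follows. After a monomial change of variables and a
scaling, $f\in\ok[x,y]$ has degree at most $m$ in $x$ and degree $n$ in $y$,
with $n\le m$, $mn\le4V$ and $f(x,0)\ne0$. Let $H\ge2$ be an integer that
bounds all the conjugates of its coefficients, and put
\[
H_c:=H^{(2mn)^c}\qquad(c=1,2,\dots).
\]
A \emph{right facet} is an edge whose primitive outward normal $(q,p)$ has
$q>0$. The terms of $f$ on it add up to a monomial times $E(x^{-p}y^q)$, where
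$E\in\kp[z]$ and $E(0)\ne0$. This $E$ is the facet polynomial. Let $\Pc$ be the
disjoint union, over the right facets, of the sets of monic irreducible factors
of the polynomials $E$. Given positive integers $M$ and $N$, let $\Qc$ be the
set of monic irreducible factors of $f(N,y)$. For $P\in\Pc$, on the facet with
normal $(q,p)$, and for $g\in\Qc$, put
\[
\psi_P:=1+M\,P(N^{-p}y^q),\qquad
a_{P,g}:=\Tr_{(\kp[y]/(g))/\qp}\big(\psi_P^{-1}\big).
\]
The \emph{recombination graph} has vertex set $\Pc\sqcup\Qc$, and it joins $P$
to $g$ when $a_{P,g}>1/2$.

\begin{theo}\label{graph}
There is a constant $c$, depending only on $\kp$, with the following property.
Suppose that the right facet polynomials are squarefree, that $M\ge H_c$ and
that $N\ge M^{2n}$. Then $f(N,y)$ is squarefree of degree $n$, and the
$a_{P,g}$ are well defined. The products of the elements of $\Qc$ over the
connected components of the graph are exactly the polynomials $Q(N,y)$, where
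$Q$ runs over the monic irreducible factors of $f$ in $\kp(x)[y]$.
\end{theo}

Neither factorization suffices alone. The irreducible polynomial $y^2-x^2-1$
has a reducible facet polynomial, and $y^2-2x^2-1$ has reducible fibers at
arbitrarily large integers. The algorithm has three steps.

\smallskip\noindent
{\it Step 1: Specialization.} Compute $M$ and $N$ by binary powering, and factor
$f(N,y)$.

\noindent
{\it Step 2: Recombination.} Build the graph, with $\Ot(n^2+n\log m)$
operations.

\noindent
{\it Step 3: Lifting.} Lift the $Q(N,y)$ at $x=N$, with $\Ot(mn)$ operations.

\smallskip
Step 2 makes at most $n^2$ comparisons. They can be avoided, along with all
recombination, if the line $x=N$ is replaced by a suitable conic.

\begin{theo}\label{single}
There is a deterministic algorithm that, given any $f\in\kp[x,y]$ of bidegree
$(m,n)$ with $m,n\ge1$, and a bound $h$ on the bit length of its coefficients,
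factors $f$ over $\kp$ with one univariate factorization in degree $m+n$ and
$\Ot(mn)+\Oc(\log h)$ arithmetic operations and zero tests in $\kp$. The
univariate polynomial has bit size polynomial in $m$, $n$ and $h$.
\end{theo}

After the same change of variables as above, this cost is
$\Ot(V)+\Oc(\log h)$.

\medskip\noindent
{\bf Related results.}

\noindent{\it Using linear algebra.} Lecerf \cite{L10} reduces factorization in
bidegree $(m,n)$ to one univariate factorization in degree $n$, with
$\Oc(mn^\omega)$ operations, or $\Ot((mn)^{3/2})$ with randomization.
Berthomieu and Lecerf \cite{BL} transfer these bounds to arbitrary polygons.
For nondegenerate $f$, Weimann \cite{W25} obtains
$\Ot(rV)+\Oc(r^{\omega-1}V)$ from facet factorizations alone. Here $r$ is the
lattice length of one side of the boundary of $N_f$, which can be of order
$\sqrt V$.

\smallskip\noindent{\it Using specialization.} Factoring through Hilbert's
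irreducibility theorem is a classical idea; see \cite{Wal} for effective bounds
and \cite{FWZ} for an algorithm with a random specialization.
Theorem~\ref{graph} does not require the specialization to preserve
irreducibility. Its proof uses the method of Runge \cite{Ru}.
Theorem~\ref{single} relies on the decomposition theorem of Weil, Sprind\v zuk
and Bombieri \cite{Sp,Bo,BM}, which is known to give explicit irreducible
specializations when some fiber has a simple rational point. We dispense with
the rational point by applying that theorem to pairs of points, together with
the uniform position principle \cite[Chapter III]{ACGH}. The use of large
integers in place of random ones goes back to Kronecker.

\medskip\noindent
{\bf Organization.} Theorem~\ref{graph} is proved in Section~\ref{sgraph},
Theorem~\ref{main} in Section~\ref{salgo} and Theorem~\ref{single} in
Section~\ref{ssingle}. Section~\ref{comp} discusses the costs, and
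Section~\ref{concl} states what remains open.

\section{Proof of Theorem \ref{graph}}\label{sgraph}

The facet polynomials and the fiber $x=N$ give two partitions of the $n$ roots
of $f$. We show that a set of roots which is a union of blocks in both
partitions comes from a factor of $f$. We then show that the $a_{P,g}$ detect
which blocks meet.

\subsection{Notations and preliminary lemmas}

Put $k=[\kp:\qp]$. A quantity is \emph{polynomially bounded} if it is at most
$(2mn)^c$, where $c$ depends only on $\kp$. An algebraic number is
\emph{moderate} if its degree is polynomially bounded and its absolute
multiplicative Weil height is at most $H_c$ for such a $c$. In particular, a
positive integer is moderate if it is at most $H_c$. A polynomial in a bounded
number of variables is moderate if its degree is polynomially bounded and its
coefficients are moderate and lie in one field of polynomially bounded degree.
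We use three standard facts; see \cite[Sections 1.5 and 1.6]{BG}.

\begin{itemize}
\item[(F1)] Given polynomially many nonzero moderate numbers, there is a
moderate integer $L$ that is a common denominator for them and such that all
their conjugates have modulus in $[1/L,L]$. Within a field of polynomially
bounded degree, inverses of moderate numbers are moderate. So are sums,
products and determinants of polynomially bounded size whose terms are moderate
polynomials: clear denominators and expand.
\item[(F2)] The roots of a nonzero moderate polynomial in one variable are
moderate. A factor over $\kp$ of a nonzero moderate polynomial over $\kp$ is
moderate as soon as one of its nonzero coefficients is (Gelfond's inequality).
\item[(F3)] A nonzero moderate polynomial in one variable does not vanish at a
number that has a conjugate larger than a suitable moderate integer. By
induction, a nonzero moderate polynomial in a bounded number of variables does
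not vanish at $(H_{c_1},H_{c_2},\dots)$, for suitable constants
$c_1<c_2<\cdots$.
\end{itemize}

These facts will be nested only to a bounded depth. All the constants are
therefore independent of $f$, and they are effectively computable.

Let $D$ be a positive integer. A series $\sum_jz_jt^j\in\bar\kp[[t]]$ is
\emph{$D$-bounded} if, for every $j$, the number $D^{j+1}z_j$ is an algebraic
integer and the conjugates of $z_j$ have modulus at most $D^{j+1}$. We need
Eisenstein's theorem for a simple root.

\begin{lemm}\label{eis}
Let $\phi\in\kp[t,z]$ be moderate, and let $\zeta$ be a simple root of
$\phi(0,z)$. The series $z(t)$ with $z(0)=\zeta$ and $\phi(t,z(t))=0$ is
$D$-bounded for a moderate $D$.
\end{lemm}

\begin{proof}
Put $z=\zeta+w$ and divide by $\partial_z\phi(0,\zeta)$. The equation becomes
\[
w=\sum_{2a+b\ge2}\gamma_{ab}\,t^aw^b,
\]
with moderate $\gamma_{ab}\in\kp(\zeta)$. Let $L$ be a moderate common
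denominator of $\zeta$ and the $\gamma_{ab}$ that also bounds $|\zeta|$ and
$\sum|\gamma_{ab}|$ in every complex embedding. The substitution $t=L^2t'$,
$w=Lw'$ gives an equation of the same shape with integral coefficients. So
$L^{2j-1}z_j$ is integral for $j\ge1$.

Fix an embedding and let $\rho=1/(2L)$. For $|t|\le\rho^2$ and $|w|=\rho$, the
right-hand side has modulus at most $\rho/2$. By Rouch\'e's theorem, $w(t)$ is
holomorphic and bounded by $\rho$ on $|t|\le\rho^2$. Hence
$|z_j|\le(2L)^{2j-1}$, and $D=4L^2$ is suitable.
\end{proof}

Now let $f$ be as in Theorem~\ref{graph}, with leading coefficient $\ell(x)$ in
$y$. For every right facet we have $q\le n$ and $|p|\le m$, and the sum of
$q\deg E$ over these facets is $n$. If $e$ is the maximum of $qi+pj$ on $N_f$,
then
\[
\phi(t,z):=t^ef(t^{-q},t^{-p}z)
\]
is a moderate polynomial, and $\phi(0,z)$ is a power of $z$ times $E(z^q)$.

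A \emph{branch} is a right facet together with a root $\zeta$ of $E(z^q)$. It
\emph{belongs} to the factor $P$ of $E$ for which $P(\zeta^q)=0$. These roots
are simple and nonzero. So Lemma~\ref{eis} gives series $z_\zeta$, all
$D$-bounded for one moderate $D$, and
\[
y_\zeta:=x^{p/q}z_\zeta(x^{-1/q})=\zeta x^{p/q}+\cdots
\]
are $n$ roots of $f$ with distinct leading terms.

For $S\subset\Pc$, let $F_S$ be the product of the $y-y_\zeta$ over the
branches that belong to an element of $S$. Conjugation of the coefficients over
$\kp$, and the substitutions $x^{1/q}\mapsto\xi x^{1/q}$ with $\xi^q=1$,
permute the roots attached to a facet. They act on $\zeta$ by conjugation and by
multiplication by $\xi^p$. Since $\gcd(p,q)=1$, the $F_{\{P\}}$ are the monic
irreducible factors of $f$ in $\kp((1/x))[y]$.

Put $R=(2D)^n$ and suppose that $N\ge R$. Extend each embedding
$\sigma:\kp\to\cp$ to $\bar\kp$ in one fixed way. The series $\sigma y_\zeta$
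converges absolutely at $x^{1/q}=N^{1/q}>0$. Its value $\beta_\zeta^\sigma$
satisfies
\begin{equation}\label{approx}
\big|N^{-p/q}\beta^\sigma_\zeta-\sigma\zeta\big|\le2D^2N^{-1/n}.
\end{equation}
By (F3) applied to $\Res_y(f,\partial_yf)$, we may assume that $f(N,y)$ is
squarefree of degree $n$. The $\beta^\sigma_\zeta$ are then the $n$ distinct
roots of $\sigma f(N,y)$.

\subsection{Proof of Theorem \ref{graph}}

\begin{lemm}\label{runge}
The following holds when the integer $N$ exceeds a moderate bound. Let
$S\subset\Pc$ and $g\in\kp[y]$ satisfy $\sigma g=(\sigma F_S)(N,y)$ for every
$\sigma$. Then $F_S\in\kp(x)[y]$.
\end{lemm}

\begin{proof}
Let $S'=\Pc\setminus S$ and $U=\ell F_S$. The degree in $x$ is additive on
$\kp((1/x))[y]$, and $f=UF_{S'}$ with $F_{S'}$ monic. So
\[
U=\sum_{i\le m}u_i(y)\,x^i,\qquad u_i\in\kp[y].
\]
Put $T=2mn$. For $i\ge-T$, each coefficient of $u_i$ is a sum of products of an
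element of $\ok$ with at most $n$ coefficients of the series $z_\zeta$. In each
product, the indices of these coefficients add up to at most
$n(m+mn+T)\le4mn^2$. Thus $\Delta:=D^{5mn^2}$ satisfies
$\Delta u_i\in\ok[y]$ for $i\ge-T$.

Write $|\cdot|$ for the sum of the moduli of the coefficients of a polynomial
in $y$. The norm $\sum_\alpha v_\alpha x^\alpha\mapsto\sum_\alpha|\sigma
v_\alpha|R^\alpha$ is submultiplicative, and it is at most $2DR^m$ on each
$y_\zeta$. So there is a moderate integer $A$, independent of $S$ and $\sigma$,
with $\sum_i|\sigma u_i|R^i\le A$.

The polynomial $g$ is a monic divisor of $f(N,y)$, so $\ell(N)g\in\ok[y]$ by
Gauss's lemma. Hence, for $0\le j\le T$,
\[
b_j:=\Delta N^j\Big(\ell(N)g-\sum_{i\ge-j}u_iN^i\Big)\in\ok[y].
\]
The hypothesis gives, for every $\sigma$,
\[
|\sigma b_j|\le\Delta\sum_{i<-j}|\sigma u_i|N^{i+j}\le\Delta AR^{T+1}/N.
\]
Take $N>\Delta AR^{T+1}$, which is a moderate bound. An algebraic integer whose
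conjugates all have modulus less than $1$ is zero, so every $b_j$ vanishes.
Since $b_j-Nb_{j-1}=-\Delta u_{-j}$, we obtain $u_{-1}=\dots=u_{-T}=0$.

Thus $U$ differs from its polynomial part $\widetilde U$ by terms of degree
less than $-T$. The same holds for $U'=\ell F_{S'}$, because $S'$ and
$f(N,y)/(\ell(N)g)$ also satisfy the hypothesis. As $UU'=\ell f$, the
polynomial $\ell f-\widetilde U\widetilde U'$ has negative degree in $x$, so it
is zero. The roots of $\widetilde U$ are therefore simple, and they are among
the $y_\zeta$.

If $\widetilde U(y_\zeta)=0$, then $\deg_xU(y_\zeta)<mn-T=-mn$. But two
distinct roots of $f$ differ by a series of degree at least $-m$. So
$U(y_\zeta)$ is either zero or of degree at least $-mn$. Hence every root of
$\widetilde U$ is a root of $U$. The two polynomials have the same degree and
the same leading coefficient in $y$, so $U=\widetilde U$.
\end{proof}

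\begin{lemm}\label{test}
Suppose that $M$ exceeds a moderate bound and that $N\ge M^{2n}$. Then $\psi_P$
is prime to $f(N,y)$. Moreover, $a_{P,g}>1/2$ if and only if
$(\sigma g)(\beta_\zeta^\sigma)=0$ for some $\sigma$ and some branch $\zeta$
that belongs to $P$.
\end{lemm}

\begin{proof}
Let $(q,p)$ be the normal of the facet of $P$, and let $\zeta$ be a branch on
the facet with normal $(q',p')$. By \eqref{approx},
\[
Z:=N^{-p}(\beta^\sigma_\zeta)^q=N^\theta(\sigma\zeta+\delta)^q,\qquad
\theta=\frac{qp'}{q'}-p,\qquad|\delta|\le2D^2M^{-2}.
\]
The numbers $\zeta$, $P(\zeta^q)$ and $P(0)$ are moderate, and so are the roots
and coefficients of $P$. There are three cases.
\begin{itemize}
\item If the facets coincide, then $\theta=0$, and $(\sigma P)(Z)$ differs from
$\sigma(P(\zeta^q))$ by at most a moderate multiple of $M^{-2}$.
\item If $\theta<0$, then $\theta\le-1/n$ and $N^\theta\le M^{-2}$. So
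$(\sigma P)(Z)$ is within a moderate multiple of $M^{-2}$ of
$\sigma P(0)\ne0$.
\item If $\theta>0$, then $N^\theta\ge M^2$. For $M$ above a moderate bound,
$Z$ is at distance at least $1$ from the roots of the monic polynomial
$\sigma P$.
\end{itemize}
By (F1), there is a moderate integer $L$ such that, for $M\ge L$, we have
$|(\sigma P)(Z)|\le LM^{-2}$ if $\zeta$ belongs to $P$, and
$|(\sigma P)(Z)|\ge1/L$ otherwise.

Take $M\ge10knL$. Then $(\sigma\psi_P)(\beta^\sigma_\zeta)\ne0$, and its
inverse is within $1/(9kn)$ of $1$ if $\zeta$ belongs to $P$, and of $0$
otherwise. The trace $a_{P,g}$ is the sum of these inverses over the pairs
$(\sigma,\zeta)$ with $(\sigma g)(\beta^\sigma_\zeta)=0$. There are at most
$kn$ such pairs. So $a_{P,g}$ is within $1/9$ of the number of them for which
$\zeta$ belongs to $P$.
\end{proof}

We can now prove the theorem. A monic irreducible factor $Q$ of $f$ in
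$\kp(x)[y]$ equals $F_{S_Q}$ for some $S_Q\subset\Pc$, and the sets $S_Q$
partition $\Pc$. Each $g\in\Qc$ divides exactly one $Q(N,y)$. By
Lemma~\ref{test}, it has a neighbour, and all its neighbours lie in $S_Q$.

Let $S\sqcup\Qc_0$ be a connected component. By the above, $S$ is a nonempty
subset of one $S_Q$. Each $\beta^\sigma_\zeta$ is a root of exactly one
$\sigma g$, and $\zeta$ belongs to exactly one $P$. These two vertices are
adjacent by Lemma~\ref{test}. So $g_0:=\prod_{g\in\Qc_0}g$ satisfies
$\sigma g_0=(\sigma F_S)(N,y)$ for every $\sigma$. Lemma~\ref{runge} gives
$F_S\in\kp(x)[y]$. Since $Q$ is irreducible, $S=S_Q$ and $g_0=Q(N,y)$.
\hfill$\square$

\section{The factorization algorithm}\label{salgo}

In $\kp[x]$, multiplication, division, extended gcd, Taylor shift, evaluation,
interpolation and reduction modulo several polynomials have softly linear cost
\cite{GG}.

\subsection{Notations and preliminaries}

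Multiply $f$ by the product of the input denominators, so that its coefficients
lie in $\ok$. For $H$, take a constant multiple of the sum of the squares of
their coordinates. This costs $\Oc(V)$ operations. Each $H_c$ then costs
$\Oc(\log2mn)$ multiplications and has polynomial bit size.

An affine automorphism of $\zp^2$ applied to the exponents preserves
factorization up to monomials. The first part of the next lemma is a variant of
the reduction in \cite{BL}. Finding the automorphism involves only exponents.

\begin{lemm}\label{box}
After an affine automorphism of $\zp^2$, the bounding rectangle of $N_f$ is
$[0,m]\times[0,n]$, where $n$ is the lattice width, $n\le m$ and $mn\le4V$.
Under $(H_1)$, we may also require every right facet to come from an exterior
facet.
\end{lemm}

\begin{proof}
Choose a primitive integral linear form $u$ of minimal width on $N_f$, and
lattice coordinates $(i,j)$ with $j=u$. Let $\lambda$ be the length of a
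longest horizontal chord. The convex hull of this chord, a highest point and a
lowest point shows that $V\ge\lambda n/2$. The polygon $N_f-N_f$ has a
supporting line $i-\alpha j=\lambda$ at its boundary point $(\lambda,0)$. An
integral shear makes $|\alpha|\le1/2$, so that $m\le\lambda+n/2$. As $n\le m$,
we get $m\le2\lambda$ and $mn\le4V$.

Under $(H_1)$ we have $0\in N_f\subset\rp_{\ge0}^2$ in the original
coordinates, and the two facets that are not exterior have inward normals $e_1$
and $e_2$. A form whose two coefficients are positive has width at least that
of $e_1$. So we may take $u=(u_1,u_2)$ with $u_1u_2\le0$. Then
$\det(e_1,u)=u_2$ and $\det(e_2,u)=-u_1$ do not have opposite signs. The right
facets are those whose normal $\nu$ gives $\det(\nu,u)$ one fixed sign, and
replacing $i$ by $m-i$ reverses this sign. One of the two choices excludes both
$e_1$ and $e_2$.
\end{proof}

\subsection{Computing the graph}

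\begin{prop}\label{costgraph}
Given $M$, $N$, $\Pc$ and $\Qc$, the polynomials $Q(N,y)$ of
Theorem~\ref{graph} can be computed with $\Ot(n^2+n\log m)$ operations.
\end{prop}

\begin{proof}
Compute the first $\deg g$ power sums of the roots of each $g$, with $\Oc(n^2)$
operations in all. For each of the at most $n$ elements $P$, form $\psi_P$,
which has degree at most $n$. Invert it modulo $f(N,y)$ and reduce the inverse
modulo all the $g$. The power sums then give the traces down to $\kp$. This
costs $\Ot(n+\log m)$ operations for each $P$. At most $n^2$ comparisons give
the edges. Finally, multiply the $g$ in each component.
\end{proof}

\subsection{Factors computation}

\begin{prop}\label{lift}
Let $F\in\kp[x,y]$ have degree at most $m'\ge1$ in $x$, and degree $n'$ and
leading coefficient $\ell$ in $y$. Let $F=\ell\prod_jQ_j$, with $Q_j$ monic and
nonconstant in $\kp(x)[y]$. Suppose that $\ell(\xi)\ne0$ and that the
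$Q_j(\xi,y)$ are given and pairwise coprime. Then the polynomials $\ell Q_j$
and their primitive parts can be computed with $\Ot(m'n')$ arithmetic
operations and zero tests.
\end{prop}

\begin{proof}
By Gauss's lemma, $\ell Q_j$ is a polynomial of degree at most $m'$ in $x$.
Multifactor Hensel lifting \cite[Theorems 15.14 and 15.18]{GG} gives all the
$Q_j$ modulo $(x-\xi)^{m'+1}$ within the bound. Multiplying by $\ell$,
truncating and shifting back gives $\ell Q_j$. Its primitive part takes
$\Oc(\deg_yQ_j)$ gcds and divisions in degree $m'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Apply Lemma~\ref{box}. Compute the monic content $f_0\in\kp[x]$ of $f$ with
respect to $y$ and divide by it, with $\Ot(mn)$ operations. The right facet
polynomials do not change, and the quotient is moderate by (F2).

Scaling a polynomial does not affect its graph. So Theorem~\ref{graph}, with a
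larger constant $c$, applies to any moderate polynomial that is not divisible
by $y$ and has squarefree right facet polynomials. Given $\Pc$, Steps 1--3 with
$M=H_c$ and $N=M^{2n}$ then return its irreducible factors over $\kp(x)$. By
Propositions~\ref{costgraph} and~\ref{lift}, they use $\Ot(mn)$ operations and
one factorization of a moderate polynomial of degree at most $n$.

\smallskip
(a) The right facets are exterior, so their polynomials are squarefree and
$\Pc$ is known. It remains to factor $f_0$. If $f_0\ne1$, the polygon before
division has two horizontal facets, and $f_0$ divides both facet polynomials.
Their normals are opposite, so one of them is exterior. We find the factors of
$f_0$ by reducing it modulo the given irreducible factors of that squarefree
polynomial, with $\Ot(m)$ operations.

\smallskip
(b) The content $f_0$ is factored by one call. From now on $f$ denotes the
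quotient. Let $Q^\flat$ be its monic squarefree part in $\kp(x)[y]$, and put
$f^\flat=\ell Q^\flat$. This polynomial divides $\ell f$, so it is moderate,
and its degree in $x$ is at most $m$. By (F3) there is $a=H_c$ such that the
nonzero polynomial $\Res_y(f^\flat,y\,\partial_yf^\flat)$ does not vanish at
$\xi=a,a+1,\dots,a+m$. At each of these points, $Q^\flat(\xi,y)$ is the monic
squarefree part of $f(\xi,y)$. So evaluation, univariate gcds and interpolation
give $f^\flat$ with $\Ot(mn)$ operations.

The moderate polynomial $x^mf^\flat(a+1/x,y)$ has a single right facet. Its
facet polynomial is $f^\flat(a,y)$, which is squarefree. A second call, on
$f(a,y)$, gives $\Pc$. Steps 1--3 make the third call and return the
polynomials $x^m(\ell Q)(a+1/x,y)$, where $Q$ runs over the monic irreducible
factors of $f$. Undo the substitution and take primitive parts, again with
$\Ot(mn)$ operations. The multiplicity of $Q$ in $f$ is the multiplicity in
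$f(a,y)$ of any $P$ in its component.

In both cases $mn\le4V$, which completes the proof. \hfill$\square$

\section{A single specialization. Proof of Theorem \ref{single}}\label{ssingle}

We intersect the curve $f=0$ with a conic that is $\pk$-adically close to a
pair of lines. The points of intersection fall into two groups, one near each
line. A rational subset of these points must be evenly distributed between the
groups, and so must its set of pairs. We show that this is possible only for
the trivial subsets.

\subsection{A decomposition lemma}

Fix a prime ideal $\pk$ of $\ok$ and an element $\pi$ that generates a power of
$\pk$ and whose conjugates all have modulus at least $2$. It exists by the
finiteness of the class group and Dirichlet's unit theorem; for $\kp=\qp$, take
$\pi=2$. Embed $\bar\kp$ in a completed algebraic closure of $\kp_\pk$.
Normalize the absolute value so that $|\Nm\nu|\,|\nu|_\pk\ge1$ for all nonzero
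$\nu\in\ok$, with equality for $\nu=\pi$. Let $s_0$ be a power of $\pi$, and
put
\[
X:=|\Nm s_0|=|s_0|_\pk^{-1}.
\]
If $X>D^k$, every $D$-bounded series converges $\pk$-adically at $s_0$. The
next lemma is a case of the decomposition theorem \cite{Sp,Bo}. We give the
usual proof by an auxiliary polynomial (compare \cite{BM}), because we need the
threshold to be moderate.

\begin{lemm}\label{dec}
Let $\Theta\in\kp[s,z]$ be moderate, irreducible and monic in $z$. Suppose that
its roots $z_1,\dots,z_e$ are $D$-bounded series in $s$, with $D$ moderate. Let
$B,S\subset\{1,\dots,e\}$ satisfy
\[
\Theta_B:=\prod_{i\in B}(z-z_i)\in\kp[[s]][z],\qquad
\prod_{i\in S}(z-z_i(s_0))\in\kp[z].
\]
If $X$ exceeds a moderate bound, then $e\,|S\cap B|=|S|\,|B|$.
\end{lemm}

\begin{proof}
It suffices to prove the inequality $\le$, since it also applies to the
complement of $B$. We may assume that $B\ne\emptyset$. After multiplying the
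roots by a moderate integer, we may assume that $\Theta\in\ok[s,z]$. Put
\[
\delta=\deg_s\Theta,\qquad\lambda=(\delta e+2)e^2,\qquad
\kappa=\lceil\lambda e/|B|\rceil-1.
\]
Consider polynomials $W$ with $\deg_sW<\lambda$ and $\deg_zW<e$. The condition
$W\equiv0$ modulo $(\Theta_B,s^\kappa)$ is a system of $\kappa|B|<\lambda e$
linear equations with moderate coefficients in $\kp$. By Cramer's rule it has a
nonzero moderate solution $W\in\ok[s,z]$. The resultant $\Res_z(\Theta,W)$ is
nonzero and moderate, so it does not vanish at $s_0$, by (F3). Hence
\[
\nu:=\prod_{i\in S}W(s_0,z_i(s_0))
\]
is a nonzero element of $\ok$.

The roots of $\sigma\Theta(s_0,z)$ are bounded by a moderate multiple of
$|\sigma s_0|^\delta$. So $|\Nm\nu|$ is at most a moderate multiple of
$X^{(\lambda+\delta e)|S|}$. At $\pk$, each factor of $\nu$ has absolute value
at most $1$. If $i\in B$, then $W(s,z_i)=\sum_{j\ge\kappa}w_js^j$ with
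$D^{j+e}w_j$ integral, so that
$|W(s_0,z_i(s_0))|_\pk\le D^{k(\kappa+e)}X^{-\kappa}$. Therefore
\[
1\le|\Nm\nu|\,|\nu|_\pk\le L\,X^{(\lambda+\delta e)|S|-\kappa|S\cap B|}
\]
for a moderate integer $L$. If $X>L$, the exponent is nonnegative. Since
$\kappa\ge\lambda e/|B|-1$, this gives
\[
\lambda\big(e|S\cap B|-|S||B|\big)\le(\delta e+1)e^2<\lambda .
\]
The integer in parentheses is thus at most $0$.
\end{proof}

\subsection{An explicit irreducibility theorem}

Let $a\ne a'$ and $b\ne b'$. For a polynomial $G$ of bidegree $(m_G,n_G)$, put
\[
G^*(t,w):=(1+t)^{m_G}(1+w)^{n_G}\,
G\Big(\frac{a+a't}{1+t},\frac{b+b'w}{1+w}\Big)
\]
and $\Phi_G(s,t):=t^{n_G}G^*(t,s/t)$. The map $G\mapsto\Phi_G$ is
multiplicative. Suppose that
\begin{equation}\label{corners}
G(a,b)\,G(a',b)\,G(a,b')\ne0.
\end{equation}
Then $\Phi_G$ has degree $m_G+n_G$ and leading coefficient $G(a',b)$ in $t$,
and degree $n_G$ in $s$. It is divisible by neither $s$ nor $t$. It comes from
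$G$ by an automorphism of $\pp^1\times\pp^1$ and a monomial change of
variables. So distinct irreducible polynomials $G$ give distinct irreducible
polynomials $\Phi_G$.

\begin{prop}\label{hilbert}
There are constants $c_1,\dots,c_4,c$, depending only on $\kp$ and $\pi$, with
the following property. Let $(a,a',b,b')=(H_{c_1},\dots,H_{c_4})$, and let
$s_0=\pi^\mu$ with $2^\mu\ge H_c$. Let $f\in\ok[x,y]$ have bidegree $(m,n)$ and
coefficients whose conjugates are bounded by $H$. Then, as $G$ runs over the
distinct irreducible factors of $f$, the polynomials $\Phi_G(s_0,t)$ are
irreducible over $\kp$, pairwise coprime and of degree $m_G+n_G$.
\end{prop}

\begin{proof}
We scale each $G$ so that it is moderate. By (F3), we may assume
\eqref{corners}. Once $a,a',b,b'$ are fixed, coprimality follows from (F3)
applied to the resultants of the $\Phi_G$. If $m_G=0$ or $n_G=0$, then
$\Phi_G(s_0,t)$ is a M\"obius transform of the univariate polynomial $G$, so it
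is irreducible. Assume from now on that $m_G,n_G\ge1$.

\smallskip\noindent{\it Step 1. The roots.}
By (F3) we may assume that $G(x,b)$ and $G(a,y)$ are squarefree, of degrees
$m_G$ and $n_G$. Apply Lemma~\ref{eis} to $\Phi_G(s,t)$ and to
$s^{-n_G}\Phi_G(s,sv)$. At $s=0$, these polynomials become $t^{n_G}G^*(t,0)$
and $v^{n_G}G^*(0,1/v)$. So the set $\Omega$ of roots of $\Phi_G$ consists of
$D$-bounded series in $s$, with $D$ moderate. The roots that do not vanish at
$s=0$ form a subset $A$ with $m_G$ elements, which is stable under conjugation
of the coefficients over $\kp$.

Let $G_1,\dots,G_\rho$ be the absolute factors of $G$. They are conjugate, so
they have the same bidegree. Thus $\Omega$ is the disjoint union of the sets
$\Omega_i$ of roots of the $\Phi_{G_i}$. These sets have the same size $d\ge2$,
and $A$ contains the same proportion $\alpha\in(0,1)$ of each.

\smallskip\noindent{\it Step 2. The monodromy.}
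Let $\Gamma$ and $\Gamma_0\subset\Gamma$ be the Galois groups of $\Phi_G$ over
$\kp(s)$ and $\bar\kp(s)$. The set $\Omega^2$ is the union of $\rho^2+\rho$
nonempty $\Gamma_0$-stable subsets: the diagonals of the $\Omega_i^2$, their
complements in the $\Omega_i^2$, and the $\Omega_i\times\Omega_j$ with
$i\ne j$. We show that the constants can be chosen so that
\begin{equation}\label{orbits}
\text{these $\rho^2+\rho$ subsets are the orbits of $\Gamma_0$.}
\end{equation}

First let $(a,a',b,b')$ be general. Let $C_i$ be the curve defined by $G_i$ on
the quadric $\pp^1\times\pp^1\subset\pp^3$. Consider the triples that consist
of a point of $C_i$, a different point of $C_j$ and a plane through both. They
form a $\pp^1$-bundle over an irreducible surface, hence an irreducible
variety, and this variety dominates the dual $\pp^3$. By Bertini's theorem
\cite[Theorem 3.3.1]{La}, the preimage of a general line is irreducible. Our
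pencil $tw=s$ is spanned by $(x-a)(y-b)$ and $(x-a')(y-b')$. It is a general
secant of the dual quadric, hence a general line. So $\Gamma_0$ is transitive
on each of the sets of distinct pairs, and consequently on each diagonal.

To make this effective, introduce a fifth parameter $\eta$ and the polynomial
\[
\mathcal R(s,z):=G(a',b)^{2|\Omega|}\prod_{(\tau,\tau')\in\Omega^2}
(z-\tau-\eta\tau').
\]
As an iterated resultant, it is a moderate polynomial in $a,a',b,b',\eta,s,z$.
Outside the zeros of a nonzero moderate polynomial in the five parameters, it
keeps its bidegree in $(s,z)$ and is separable in $z$. Its absolute factors
then correspond to the orbits of $\Gamma_0$ on $\Omega^2$.

We count them by a theorem of Gao \cite[Theorem 2.3]{Gao}, which extends a
criterion of Ruppert. In characteristic zero, if
$\gcd(\mathcal R,\partial_z\mathcal R)=1$, the number of absolute factors of
$\mathcal R$ is the dimension of the space of polynomial solutions of
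\[
\partial_s(W_1/\mathcal R)=\partial_z(W_2/\mathcal R),
\]
where the bidegrees of $zW_1$ and $sW_2$ are at most that of $\mathcal R$. This
dimension is the corank of a matrix of polynomially bounded size whose entries
are moderate polynomials in the parameters. It is at least $\rho^2+\rho$, with
equality for general parameters. So equality holds wherever a certain nonzero
moderate minor does not vanish. By (F3), all the conditions imposed so far hold
at $(a,a',b,b',\eta)=(H_{c_1},\dots,H_{c_5})$ for suitable constants. Taking
$c$ large enough, we also ensure that $\mathcal R(s_0,z)$ is squarefree, and
therefore that $\Phi_G(s_0,t)$ is.

\smallskip\noindent{\it Step 3. Two moments.}
Let $g$ be a nonconstant factor of $\Phi_G(s_0,t)$ over $\kp$, and let $S$ be
the set of $\tau\in\Omega$ with $g(\tau(s_0))=0$. Each orbit $O$ of $\Gamma$ on
$\Omega^2$ defines a monic irreducible factor $\Theta$ of $\mathcal R$, which
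is moderate. The set $O\cap A^2$ is stable under conjugation of the
coefficients. The product of the $z-\tau(s_0)-\eta\tau'(s_0)$ over $S^2$ lies
in $\kp[z]$. So does its gcd with $\Theta(s_0,z)$, which is the product over
$O\cap S^2$. Lemma~\ref{dec} gives
\begin{equation}\label{even}
|O\cap S^2\cap A^2|=\frac{|O\cap S^2|\,|O\cap A^2|}{|O|}.
\end{equation}

For $\gamma\in\Gamma$, put $Y(\gamma)=|\gamma S\cap A|$. Summed over all
orbits, the right-hand side of \eqref{even} is the mean of $Y^2$. Summed over
the orbits in the diagonal, it is the mean of $Y$. These means are thus
$|S\cap A|^2$ and $|S\cap A|$. So $Y$ has variance zero and is constant.

On the other hand, the variance of $Y$ on $\Gamma_0$ depends only on the orbits
of $\Gamma_0$ on $\Omega^2$. By \eqref{orbits}, it is the same as for the
product of the symmetric groups of the $\Omega_i$. For that group, $Y$ is a sum
of independent hypergeometric variables. With $s_i=|S\cap\Omega_i|$, we get
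\[
0=\alpha(1-\alpha)\sum_{i=1}^\rho\frac{s_i(d-s_i)}{d-1}.
\]
Hence each $s_i$ is $0$ or $d$, and $g$ is divisible by some
$\Phi_{G_i}(s_0,t)$. Since $g$ is defined over $\kp$, it is divisible by all of
them. They are pairwise coprime, so $\Phi_G(s_0,t)$ divides $g$.
\end{proof}

\subsection{Proof of Theorem \ref{single}}

Assume that $n\le m$. Clear denominators and compute $H$ as in
Section~\ref{salgo}, so that $\log H=\Oc(mnh)$. We can then take $\mu$ to be a
polynomially bounded multiple of $h$. Binary powering gives $a,a',b,b'$ and
$s_0$ with $\Oc(\log2mn+\log h)$ multiplications, and these numbers have
polynomial bit size. Shifts, scalings and reversals in each variable give
$\Phi_f$ with $\Ot(mn)$ operations.

Factor $\Phi_f(s_0,t)$. If $f$ is a constant times $\prod G^{e_G}$, then by
Proposition~\ref{hilbert} this returns the $e_G$ and, up to scalars, the
$\Phi_G(s_0,t)$. Proposition~\ref{lift}, with $(m',n')=(n,m+n)$, gives the
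polynomials $\Phi_G^{e_G}$, normalized to be monic in $t$. Reverse each of them
in $t$ and extract its $e_G$-th root by Newton iteration modulo
$(s^{n+1},t^{m_G+n_G+1})$. The bidegree of $\Phi_G$ determines that of $G$, and
the inverse substitution gives $G$ with $\Ot((m_G+1)(n_G+1))$ operations. Since
$\sum m_G\le m$ and $\sum n_G\le n$, these steps cost $\Ot(mn)$ in all.
\hfill$\square$

\section{Comparison with related results}\label{comp}

\noindent{\it About the degrees.} The extra factorization in
Theorem~\ref{main}(a) has degree the lattice width, which is at most the degree
needed in \cite{BL}. For the polygon with vertices $(0,0)$, $(2,0)$, $(0,2)$,
$(d,d)$ considered in \cite{W10}, it is at most $4$. If the facets are very
short compared with the width, \cite{W25} needs factorizations of smaller
degree than ours. Its bound is softly linear when $r$ is polylogarithmic in
$V$, whereas ours is softly linear for every polygon.

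\smallskip\noindent{\it About the coefficients.} The integer $N$ has
$(mn)^{\Oc(1)}\log H$ bits, and we have not tried to minimize the exponent. In
bit operations, factoring $f(N,y)$ is more expensive than factoring a facet
polynomial of the same degree. Our results concern the number of operations and
the degrees of the univariate factorizations, which are the quantities measured
in \cite{W10,L10,BL,W25}.

\smallskip\noindent{\it About the ground field.} The algorithms of
\cite{L10,BL,W25} work over much more general fields. Ours use the fact that a
nonzero algebraic integer cannot be small at all places. Over $\cp$, a second
fiber would split completely and give no information.

\section{Conclusion}\label{concl}

Over a number field, the factorization of any bivariate polynomial reduces
deterministically to at most three univariate factorizations, with a number of
operations that is softly linear in the area of its Newton polygon. We have not
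been able to obtain this bound from the facet factorizations alone, nor over an
arbitrary field of characteristic zero.

\end{document}
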